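\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CRM}{\mathrm{CRM}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}_{J}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}

\title{\bf Marginal and Posterior Distributions of Generalized Hierarchical
Indian Buffet Processes from One Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
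\maketitle

\begin{abstract}
Hierarchical Indian Buffet processes (HIBP) are priors for grouped sparse
matrices whose columns, the latent features, are shared through a hierarchy of
completely random measures. James, Lee and Pandey described their marginal and
posterior distributions for arbitrary spike and slab entries, and made the
posterior explicit for Poisson entries. We give a short, self-contained proof of
these three theorems in their full generality. We write down a scheme that
samples the data first and the random measures last, and check that it has the
same Laplace functional as the HIBP. The check comes down to the Taylor expansion
of one Laplace exponent. The first step of the scheme then gives the marginal
distribution, and the remaining steps give the posterior. No posterior theorem
for non-hierarchical or multivariate processes is used, and neither is Palm
calculus or the theory of Gibbs partitions.
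\end{abstract}

\section{Introduction}
In a latent feature model each individual, or customer, possesses finitely many
features from an unbounded supply. The basic prior is the Indian Buffet process
(IBP) of \cite{GG}. It was extended to Poisson counts in \cite{Titsias} and to
arbitrary spike and slab entries in \cite{James2017}; see also \cite{BWJ}. When
customers come in groups, the construction of \cite{TJ} lets the groups share
features by giving them a common discrete random base measure. Posterior results
for such hierarchies with integer entries appear in \cite{Masoero}, and an exact
marginal sampler for Poisson entries appears in \cite{PD}.

Our subject is the general analysis of James, Lee and Pandey \cite{JLP}, which
follows their work \cite{JLP21} and is continued for Poisson entries in
\cite{JLP25}. It has three theorems. Theorem 3.1 there gives the marginal
distribution of any HIBP, Theorem 4.1 gives the posterior distribution, and
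Theorem 5.1 makes the posterior explicit in the Poisson case.

The proofs in \cite{JLP} treat the hierarchy one level at a time. The posterior
theorem of \cite[Section 3]{James2017} is applied within each group, and its
multivariate version \cite[Section 5]{James2017} is applied to a hidden
allocation process across groups. Both come from the Poisson process partition
calculus. The Poisson case receives a second analysis, through the joint L\'evy
density of all the random measures. Its latent counts are then recovered using
the finite Gibbs partitions of \cite{Kolchin,Pit97} and the posterior analysis of
normalized random measures in \cite{JLP09}. The treatments in \cite{JLP21,JLP25}
also rest on \cite{James2017}. For Palm calculus derivations in related feature
models, see \cite{BCG}.

\subsection{Outline and contributions}
We replace these arguments by a single identity in law,
Proposition~\ref{prop:main}. It concerns the joint distribution of the data and
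all the random measures, so it can be checked by an unconditional Laplace
functional, with both levels handled together. One side of the identity is built
with the data drawn first. The conditional distribution of the random measures is
therefore part of its definition and does not have to be computed.

Section 2 gives the model and the identity. Sections 3, 4 and 5 state the three
theorems, numbered as in \cite{JLP}. All proofs are in Appendix A.

The theorems, the variables in them, and the separation of selected from
unselected jumps are due to \cite{JLP}, building on \cite{James2017}. As noted in
\cite{JLP}, the pair $(H_l,\tX_l)$ below goes back to \cite{Pit97}. Our tools are
classical. Computing the Laplace functional of a hierarchy by composing exponents
is Bochner's subordination, used for hierarchical priors in \cite{CDS}, and
Laplace functionals given the base measure are used to verify prior
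representations in \cite[Section 2]{JLP21}. The expansion \eqref{taylor} is the
one behind the compound Poisson form of the negative binomial distribution
\cite{Quenouille}. Our contribution is the proof, which shows that this expansion
verifies the entire joint distribution at once.

\section{Generalized HIBP}
Write $[n]=\{1,\ldots,n\}$, and $m(f)=\int f\,dm$ for a measure $m$. We use two
textbook facts, for which see \cite{LP}. First, a Poisson random measure (PRM)
$\Pi$ with mean measure $m$ satisfies
\begin{equation}\label{laplace}
\E[e^{-\Pi(h)}]=\exp\{-m(1-e^{-h})\}\qquad\text{for measurable }h\ge0.
\end{equation}
Second, the joint law of random measures $\Pi_1,\ldots,\Pi_n$ is determined by
the values $\E[e^{-\sum_i\Pi_i(h_i)}]$ for measurable $h_i\ge0$. Together these
imply that a sum of independent PRMs is a PRM whose mean measure is the sum of
theirs.

A L\'evy density is a function $\rho\ge0$ on $(0,\infty)$ with
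$0<\int\min(s,1)\rho(s)ds<\infty$. For a finite measure $B$ on a Polish space
$\Omega$, the completely random measure $\CRM(\rho,B)$ is $\sum_k
s_k\delta_{w_k}$, where the $(s_k,w_k)$ are the points of a PRM with mean
$\rho(s)ds\,B(d\omega)$.

Fix L\'evy densities $\tau_0,\rho_1,\ldots,\rho_J$ and a non-atomic probability
$F_0$ on $\Omega$. Group $j\in[J]$ has $M_j$ customers. A jump of size $s$ in
that group gives each customer an independent real entry with law
$\PP_{A_j}(da|s)$, which is non-zero with probability $\pi_j(s)$. Precisely, let
$B_0\sim\CRM(\tau_0,F_0)$ and, given $B_0$, let $\Pi_1,\ldots,\Pi_J$ be
independent PRMs, where $\Pi_j$ has mean measure
\begin{equation}\label{mean}
\rho_j(s)ds\prod_{i=1}^{M_j}\PP_{A_j}(da^{(i)}|s)\,B_0(d\omega)
\end{equation}
on the triples $(s,\ba,\omega)\in(0,\infty)\times\mathbb{R}^{M_j}\times\Omega$.
The generalized HIBP of \cite{JLP} consists of $B_0$ and the measures
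\begin{equation}\label{model}
\mu_j=\sum_{(s,\ba,\omega)\in\Pi_j}s\,\delta_\omega,\qquad
Z^{(i)}_j=\sum_{(s,\ba,\omega)\in\Pi_j}a^{(i)}\delta_\omega,
\qquad i\in[M_j],\ j\in[J].
\end{equation}
In particular $\mu_j|B_0\sim\CRM(\rho_j,B_0)$.

\subsection{Properties}
Call a point of $\Pi_j$ \emph{selected} if $\ba\neq\bzero$. As in \cite{JLP},
where it is written $\Phi_j(M_j)$, the rate
$$
\kappa_j=\int_0^\infty\big(1-[1-\pi_j(s)]^{M_j}\big)\rho_j(s)ds
$$
is taken to be positive and finite. Set $\kappa=\sum_j\kappa_j$. Separating
$\ba=\bzero$ from $\ba\neq\bzero$ writes \eqref{mean} as
\begin{equation}\label{split}
\big[\rho^{(M_j)}_j(s)ds\,\delta_{\bzero}(d\ba)+\kappa_jQ_j(ds,d\ba)\big]
B_0(d\omega),
\end{equation}
where $\rho_j^{(M_j)}=[1-\pi_j]^{M_j}\rho_j$ and $Q_j$ is the probability measure
\begin{equation}\label{Q}
Q_j(ds,d\ba)=\kappa_j^{-1}\,\mathbb{I}_{\{\ba\ne\bzero\}}\,
\rho_j(s)ds\prod_{i=1}^{M_j}\PP_{A_j}(da^{(i)}|s).
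\end{equation}
Write $\bar Q_j(d\ba)$ for its marginal in $\ba$, and $Q_j(ds|\ba)$ for the
conditional law of $s$.

Given $B_0$, the mean number of selected points is $\kappa B_0(\Omega)<\infty$.
List their distinct locations in uniformly random order as
$\tY_1,\ldots,\tY_\varphi$. Let $X_{j,l}$ be the number of selected points of
$\Pi_j$ at $\tY_l$, and let $\tX_l=\sum_jX_{j,l}$. List these points, again in
uniformly random order, as
\begin{equation}\label{labels}
(S_{j,k,l},\tA_{j,k,l},\tY_l),\qquad k\in[X_{j,l}].
\end{equation}

Finally, for integers $x\ge1$ put
$$
\Psi_0(t)=\int_0^\infty(1-e^{-\lambda t})\tau_0(\lambda)d\lambda,\qquad
\Psi^{(x)}_0(t)=\int_0^\infty\lambda^xe^{-\lambda t}\tau_0(\lambda)d\lambda.
$$
These are positive and finite for $t>0$. For such $t$ and $0\le v\le t$, the
exponential series gives the Taylor expansion
\begin{equation}\label{taylor}
\sum_{x=1}^\infty\frac{v^x}{x!}\Psi_0^{(x)}(t)
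=\int_0^\infty(e^{\lambda v}-1)e^{-\lambda t}\tau_0(\lambda)d\lambda
=\Psi_0(t)-\Psi_0(t-v).
\end{equation}

\subsection{A description of the HIBP with the data drawn first}
Consider the following scheme. It reuses the symbols of \eqref{labels}, which
Proposition~\ref{prop:main} will justify. All draws are independent apart from
the dependence shown.

\begin{description}
\item[Step 1 (features and entries).] Draw
$\varphi\sim\mathrm{Poisson}(\Psi_0(\kappa))$. For each $l\in[\varphi]$ draw
$\tY_l\sim F_0$, and draw $\tX_l$ with
\begin{equation}\label{Xlaw}
\PP(\tX_l=x)=\frac{\kappa^x\,\Psi_0^{(x)}(\kappa)}{x!\,\Psi_0(\kappa)},
\qquad x\ge1.
\end{equation}
These probabilities sum to one by \eqref{taylor}. Then draw the multinomial
vector $(X_{j,l},j\in[J])\sim
\mathrm{Multi}(\tX_l;\kappa_1/\kappa,\ldots,\kappa_J/\kappa)$, and draw
$\tA_{j,k,l}\sim\bar Q_j$ for $k\in[X_{j,l}]$.

\item[Step 2 (their jumps).] Draw $S_{j,k,l}\sim Q_j(ds|\tA_{j,k,l})$. When
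$\tX_l=x$, draw $H_l$ with density
\begin{equation}\label{Hlaw}
\lambda^xe^{-\lambda\kappa}\tau_0(\lambda)/\Psi_0^{(x)}(\kappa).
\end{equation}

\item[Step 3 (unselected jumps).] Draw $B_{0,J}\sim\CRM(\tau_{0,J},F_0)$, where
$\tau_{0,J}(\lambda)=e^{-\lambda\kappa}\tau_0(\lambda)$, and set
$$
B_0^*=B_{0,J}+\sum_{l=1}^\varphi H_l\delta_{\tY_l}.
$$
For each $j$ draw a PRM $\Pi_j^0$ with mean
$\rho_j^{(M_j)}(s)ds\,\delta_{\bzero}(d\ba)B_0^*(d\omega)$, and set
$$
\Pi_j^*=\Pi_j^0+\sum_{l=1}^\varphi\sum_{k=1}^{X_{j,l}}
\delta_{(S_{j,k,l},\tA_{j,k,l},\tY_l)}.
$$
\end{description}

\begin{prop}\label{prop:main}
The scheme generates the HIBP, in the following sense.
\begin{enumerate}
\item $(B_0^*,\Pi_1^*,\ldots,\Pi_J^*)\overset{d}=(B_0,\Pi_1,\ldots,\Pi_J)$.
\item This equality holds jointly with the labelled points \eqref{labels}.
\end{enumerate}
\end{prop}

\begin{rem}\label{rem:match}
Multiplying \eqref{Xlaw}, the multinomial probabilities and \eqref{Hlaw} gives,
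for $(x_1,\ldots,x_J)\ne\bzero$,
$$
\PP(H_l\in d\lambda,\ X_{j,l}=x_j,\ j\in[J])
=\frac{\tau_0(\lambda)d\lambda}{\Psi_0(\kappa)}
\prod_{j=1}^Je^{-\lambda\kappa_j}\frac{(\lambda\kappa_j)^{x_j}}{x_j!}.
$$
So $H_l$ has density $(1-e^{-\lambda\kappa})\tau_0(\lambda)/\Psi_0(\kappa)$.
Given $H_l=\lambda$, the $X_{j,l}$ are independent
$\mathrm{Poisson}(\lambda\kappa_j)$ variables conditioned not to be all zero.
This is how these variables are specified in \cite[Proposition 2.2]{JLP}.
\end{rem}

\section{The marginal process and its exact sampling}
Step 1 alone is an exact sampler for the data.

\begin{thm}\label{thm:marginal}
With the variables of Step 1,
$$
\big(Z_j^{(i)},\ i\in[M_j],j\in[J]\big)\overset{d}=
\Big(\sum_{l=1}^\varphi\Big[\sum_{k=1}^{X_{j,l}}\tilde A^{(i)}_{j,k,l}\Big]
\delta_{\tY_l},\ i\in[M_j],j\in[J]\Big).
$$
\end{thm}

\section{Posterior distributions for general HIBP}
For feature $l$, denote the latent array and its sums by
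$$
D_l=\big(X_{j,l},(\tA_{j,k,l},k\in[X_{j,l}]),\ j\in[J]\big),\qquad
\bT_l=\Big(\sum_{k=1}^{X_{j,l}}\tA_{j,k,l},\ j\in[J]\Big).
$$
Following \cite{JLP}, the observation is
$\bZ=(\varphi,(\tY_l,\bT_l)_{l\in[\varphi]})$.

\begin{thm}\label{thm:post}
Given $\bZ$, with $\varphi=r$, the following hold.
\begin{enumerate}
\item $((\mu_j,j\in[J]),B_0)$ has the joint distribution of
\begin{equation}\label{post}
\begin{gathered}
\Big(\tilde\mu_{j,M_j}+\sum_{l=1}^r\Big[\ts_{j,l}(H_l)
+\sum_{k=1}^{X_{j,l}}S_{j,k,l}\Big]\delta_{\tY_l},\ j\in[J]\Big),\\
B_{0,J}+\sum_{l=1}^rH_l\delta_{\tY_l}.
\end{gathered}
\end{equation}
Here $B_{0,J}\sim\CRM(\tau_{0,J},F_0)$ and, given $B_{0,J}$, the
$\tilde\mu_{j,M_j}$ are independent $\CRM(\rho_j^{(M_j)},B_{0,J})$. The
$\ts_{j,l}$ are independent driftless subordinators with L\'evy densities
$\rho_j^{(M_j)}$. The three families $(B_{0,J},(\tilde\mu_{j,M_j}))$,
$(\ts_{j,l})$ and $((D_l),(H_l),(S_{j,k,l}))$ are independent.

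\item Given also $(D_l)$, all the $S_{j,k,l}$ and $H_l$ are independent.
$S_{j,k,l}$ has law $Q_j(ds|\tA_{j,k,l})$, and $H_l$ has density \eqref{Hlaw}
with $x=\tX_l$.

\item The $D_l$ are independent. The law of $D_l$ is
\begin{equation}\label{Dlaw}
\frac{\Psi_0^{(x)}(\kappa)}{\Psi_0(\kappa)}\prod_{j=1}^J
\Big[\frac{\kappa_j^{x_j}}{x_j!}\prod_{k=1}^{x_j}\bar Q_j(d\ba_{j,k})\Big],
\qquad x=\sum_{j=1}^Jx_j\ge1,
\end{equation}
conditioned on $(\sum_k\ba_{j,k},j\in[J])=\bT_l$.
\end{enumerate}
\end{thm}

\begin{rem}
Entries of opposite signs may cancel and give $\bT_l=\bzero$. Such a column is
recorded in $\bZ$ but is invisible in the measures $Z_j^{(i)}$. In Step 1 the
null columns form a $\mathrm{Poisson}(\Psi_0(\kappa)\PP(\bT_1=\bzero))$ number of
iid features, independent of the others. To condition on the measures alone, one
therefore appends that many null columns at iid $F_0$ locations and then applies
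Theorem~\ref{thm:post}. For non-negative entries there are no null columns.
\end{rem}

\section{The posterior distribution in the Poisson case}
Now let $\PP_{A_j}(\cdot|s)$ be $\mathrm{Poisson}(s)$, and write $B_j,\tau_j$ for
$\mu_j,\rho_j$. Define $\psi_j$ and $\psi_j^{(c)}$ from $\tau_j$ as $\Psi_0$ and
$\Psi_0^{(x)}$ were defined from $\tau_0$. Then $\kappa_j=\psi_j(M_j)$ and
$\rho_j^{(M_j)}(s)=e^{-sM_j}\tau_j(s)$. Let $\eta_j(dt|\lambda)$ be the law with
Laplace transform $b\mapsto e^{-\lambda\psi_j(b)}$, and put
$$
\tC_{j,k,l}=\sum_{i=1}^{M_j}\tilde A^{(i)}_{j,k,l},\qquad
N_{j,l}=\sum_{k=1}^{X_{j,l}}\tC_{j,k,l}.
$$

The following notation serves only to state the result in the form given in
\cite{JLP}. Give a partition of $[n]$ with block sizes $\bc=(c_1,\ldots,c_x)$ the
weight $\prod_k\psi_j^{(c_k)}(M_j)$. Let $\Xi_j^{[n]}$ be the total weight of all
partitions of $[n]$; this is $\Xi_j^{[n]}(1,M_j)$ in \cite{JLP}. Let
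$p_j^{[n]}(\bc)$ be the weight divided by $\Xi_j^{[n]}$, and let
$\bar p_j^{[n]}(x)$ be the sum of $p_j^{[n]}$ over partitions with $x$ blocks.
For $n=0$ there is one partition, with no blocks and weight one.

\begin{thm}\label{thm:poisson}
Given $\bZ$, with $\varphi=r$ and $N_{j,l}=n_{j,l}$, the following hold.
\begin{enumerate}
\item $((B_j,j\in[J]),B_0)$ has the representation \eqref{post}, with the
independence properties in Theorem~\ref{thm:post}, for
$\kappa=\sum_j\psi_j(M_j)$ and $\rho_j^{(M_j)}(s)=e^{-sM_j}\tau_j(s)$.

\item Given $H_l=\lambda$, the $\ts_{j,l}(H_l)$, $j\in[J]$, are independent of
each other and of $(S_{j,k,l})$, with laws
$e^{\lambda\psi_j(M_j)-tM_j}\eta_j(dt|\lambda)$.

\item Given $\tC_{j,k,l}=c$, the jump $S_{j,k,l}$ has density
$s^ce^{-sM_j}\tau_j(s)/\psi_j^{(c)}(M_j)$.

\item Given $\tX_l=x$, the jump $H_l$ has density
$\lambda^xe^{-\lambda\kappa}\tau_0(\lambda)/\Psi_0^{(x)}(\kappa)$.

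\item The arrays $(X_{j,l},(\tC_{j,k,l},k\in[X_{j,l}]),j\in[J])$ are independent
over $l\in[r]$. Array $l$ is distributed as the numbers of blocks and the block
sizes, in uniformly random order, of random partitions of
$[n_{1,l}],\ldots,[n_{J,l}]$. A $J$-tuple of partitions in which the $j$th has
$x_j$ blocks of sizes $\bc_j$ has probability proportional to
\begin{equation}\label{gibbs}
\frac{\Psi_0^{(x)}(\kappa)}{\Psi_0(\kappa)}
\prod_{j=1}^Jp_j^{[n_{j,l}]}(\bc_j)\,\Xi_j^{[n_{j,l}]},
\qquad x=\sum_{j=1}^Jx_j.
\end{equation}
In particular $X_{j,l}=0$ when $n_{j,l}=0$.

\item The law of $(X_{j,l},j\in[J])$, which determines that of $\tX_l$, gives
$(x_1,\ldots,x_J)$ probability proportional to
$$
\frac{\Psi_0^{(x)}(\kappa)}{\Psi_0(\kappa)}
\prod_{j=1}^J\bar p_j^{[n_{j,l}]}(x_j)\,\Xi_j^{[n_{j,l}]}.
$$
\end{enumerate}
\end{thm}

\begin{rem}
The factor $\lambda$ in the exponent of item 2 is omitted in the statement of
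\cite[Theorem 5.1]{JLP}, but appears in the appendix of that paper. We do not
need $\eta_j$ to have a density, so finite L\'evy measures are covered.
\end{rem}

The next identity is \cite[Proposition 5.2]{JLP}. There it is imported from
\cite{JLP09} on the way to Theorem 5.1. Our proofs of the theorems do not use it,
and it follows from the same Taylor expansion.

\begin{cor}\label{cor:mass}
Given $H_l=\lambda$ and $(N_{j,l}=n_j,j\in[J])$, the masses
$\hat\sigma_{j,l}=\ts_{j,l}(\lambda)+\sum_{k=1}^{X_{j,l}}S_{j,k,l}$, $j\in[J]$,
are independent, with laws proportional to $t^{n_j}e^{-tM_j}\eta_j(dt|\lambda)$.
\end{cor}

\appendix
\renewcommand\thesubsection{\thesection.\Roman{subsection}}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:main}}
For measurable $f,h_1,\ldots,h_J\ge0$, let
$L=\E[\exp\{-B_0(f)-\sum_j\Pi_j(h_j)\}]$, and let $L^*$ be the same expectation
for the scheme. We show that $L=L^*$. By monotone convergence we may assume that
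$f\le b$ and $h_j(s,\ba,\omega)\le bs$ for some constant $b$. Define
\begin{align*}
u(\omega)&=f(\omega)+\sum_{j=1}^J\int_0^\infty
(1-e^{-h_j(s,\bzero,\omega)})\rho_j^{(M_j)}(s)ds,\\
v(\omega)&=\sum_{j=1}^J\kappa_j\int e^{-h_j(s,\ba,\omega)}Q_j(ds,d\ba).
\end{align*}
Then $u$ is bounded and $0\le v\le\kappa$, so every term below is finite.

\medskip\noindent\emph{The HIBP.} Apply \eqref{laplace} to the $\Pi_j$ given
$B_0$, using \eqref{split}, and then to $B_0$:
\begin{equation}\label{L}
L=\E\big[e^{-B_0(\kappa+u-v)}\big]
=\exp\Big\{-\int\Psi_0(\kappa+u-v)\,dF_0\Big\}.
\end{equation}

\noindent\emph{The scheme.} Integrating out the $\Pi_j^0$ by \eqref{laplace}
replaces $B_0^*(f)$ by $B_0^*(u)$. Hence
$L^*=\E[e^{-B_{0,J}(u)}]\,\E[\prod_{l=1}^\varphi W_l]$, where
$$
W_l=e^{-H_lu(\tY_l)}\prod_{j=1}^J\prod_{k=1}^{X_{j,l}}
e^{-h_j(S_{j,k,l},\tA_{j,k,l},\tY_l)}.
$$
Since $\tau_{0,J}(\lambda)=e^{-\lambda\kappa}\tau_0(\lambda)$, formula
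\eqref{laplace} gives
\begin{equation}\label{first}
\log\E[e^{-B_{0,J}(u)}]=\Psi_0(\kappa)-\int\Psi_0(\kappa+u)\,dF_0.
\end{equation}
Given $\tY_l=\omega$ and $\tX_l=x$, the first factor of $W_l$ is independent of
the double product. By \eqref{Hlaw} its mean is
$\Psi_0^{(x)}(\kappa+u(\omega))/\Psi_0^{(x)}(\kappa)$. The pairs
$(S_{j,k,l},\tA_{j,k,l})$ are independent with laws $Q_j$, so by the multinomial
theorem the double product has mean $(v(\omega)/\kappa)^x$. Averaging over
\eqref{Xlaw} and $F_0$, and applying \eqref{taylor}, we find that the common mean
$w$ of the $W_l$ satisfies
$$
\Psi_0(\kappa)\,w=\int\sum_{x=1}^\infty\frac{v^x}{x!}\Psi_0^{(x)}(\kappa+u)\,dF_0
=\int\big[\Psi_0(\kappa+u)-\Psi_0(\kappa+u-v)\big]dF_0.
$$
Given $\varphi$ the $W_l$ are iid, and $\E[w^\varphi]=e^{\Psi_0(\kappa)(w-1)}$.
Therefore
\begin{equation}\label{second}
\log\E\Big[\prod_{l=1}^\varphi W_l\Big]
=\int\big[\Psi_0(\kappa+u)-\Psi_0(\kappa+u-v)\big]dF_0-\Psi_0(\kappa).
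\end{equation}
The sum of \eqref{first} and \eqref{second} is the exponent in \eqref{L}. This
proves item 1.

\medskip\noindent\emph{The labels.} The selected points of the $\Pi_j^*$ are
exactly those drawn in Steps 1 and 2. Each $\tY_l$ carries at least one of them,
and the $\tY_l$ are almost surely distinct because $F_0$ is non-atomic. Permute
the labels $l$ uniformly at random, and likewise the labels $k$ within each
$(j,l)$. This leaves $B_0^*$ and the $\Pi_j^*$ fixed. It also preserves the joint
law of the scheme, since the permuted objects are iid. After the permutation, the
labelled points are obtained from $(\Pi_j^*)$ by the rule that defines
\eqref{labels} from $(\Pi_j)$. Item 2 thus follows from item 1.\qed

\subsection{Proofs of Theorems \ref{thm:marginal} and \ref{thm:post}}
By Proposition~\ref{prop:main} we may take the HIBP to be generated by the
scheme. The points of $\Pi_j^0$ have $\ba=\bzero$ and contribute nothing to
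$Z_j^{(i)}$ in \eqref{model}. This proves Theorem~\ref{thm:marginal}.

In Step 3, realize $\Pi_j^0$ as a sum of independent PRMs, one for each term of
$B_0^*=B_{0,J}+\sum_lH_l\delta_{\tY_l}$. The first term contributes
$\tilde\mu_{j,M_j}$ to $\mu_j$. The term $H_l\delta_{\tY_l}$ calls for a PRM of
jump sizes with mean $H_l\rho_j^{(M_j)}(s)ds$, placed at $\tY_l$. Take these to
be the jumps on $(0,H_l]$ of an independent subordinator $\ts_{j,l}$; their sum
is $\ts_{j,l}(H_l)$. Then $((\mu_j),B_0)$ equals \eqref{post}.

The observation $\bZ$ is a function of Step 1, so conditioning on it leaves the
rules of Steps 2 and 3 unchanged. These rules are items 1 and 2 of
Theorem~\ref{thm:post}. In Step 1, given $\varphi$ and $(\tY_l)$, the $D_l$ are
iid with law \eqref{Dlaw}. Each $\bT_l$ is a function of $D_l$ alone, which gives
item 3.\qed

\subsection{Proof of Theorem \ref{thm:poisson}}
Items 1 and 4, and the independence in item 2, are cases of
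Theorem~\ref{thm:post}. Both $\ts_{j,l}(\lambda)$ and the law stated in item 2
have Laplace transform $b\mapsto e^{-\lambda[\psi_j(M_j+b)-\psi_j(M_j)]}$. This
proves item 2.

For $c=\sum_ia^{(i)}\ge1$, the law \eqref{Q} factors as
\begin{equation}\label{factor}
Q_j(ds,\{\ba\})=\frac{M_j^c\,\psi_j^{(c)}(M_j)}{c!\,\kappa_j}\times
\frac{c!\,M_j^{-c}}{\prod_ia^{(i)}!}\times
\frac{s^ce^{-sM_j}\tau_j(s)ds}{\psi_j^{(c)}(M_j)}.
\end{equation}
The last factor is $Q_j(ds|\ba)$, which proves item 3.

The middle factor says that each of the $c$ units goes independently to a
uniformly chosen customer. Thus, given $(X_{j,l})$ and $(\tC_{j,k,l})$, the $J$
components of $\bT_l$ are independent
$\mathrm{Multi}(N_{j,l};1/M_j,\ldots,1/M_j)$ vectors. This law depends only on
the totals $N_{j,l}$, which $\bT_l$ determines. Conditioning the array in item 5
on $\bT_l$ is therefore the same as conditioning it on these totals. By
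\eqref{Dlaw} and the first factor of \eqref{factor}, the array takes a value
$(x_j,\bc_j,j\in[J])$ with totals $n_{j,l}$ with probability proportional to
\begin{equation}\label{ordered}
\Psi_0^{(x)}(\kappa)\prod_{j=1}^J\Big[\frac1{x_j!}\prod_{k=1}^{x_j}
\frac{\psi_j^{(c_{j,k})}(M_j)}{c_{j,k}!}\Big].
\end{equation}
There are $n!/\prod_kc_k!$ ordered partitions of $[n]$ with block sizes
$(c_1,\ldots,c_y)$, and a given ordering of $y$ blocks has probability $1/y!$.
So the randomly ordered block sizes under \eqref{gibbs} also have law
\eqref{ordered}. With the independence over $l$ from Theorem~\ref{thm:post}, this
proves item 5. Summing \eqref{gibbs} over partitions with the given numbers of
blocks proves item 6.\qed

\subsection{Proof of Corollary \ref{cor:mass}}
Fix $H_l=\lambda$. The conditioning in Remark~\ref{rem:match} is on the event
that some $N_{j,l}$ is positive. Since we go on to condition on the values of the
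$N_{j,l}$, we may start from independent
$X_{j,l}\sim\mathrm{Poisson}(\lambda\kappa_j)$. The groups are then independent.
For $z\in[0,1]$ and $b\ge0$, \eqref{factor} and the expansion \eqref{taylor} for
$\psi_j$ give
$$
\kappa_j\,\E\big[z^{\tC_{j,k,l}}e^{-bS_{j,k,l}}\big]
=\psi_j(M_j+b)-\psi_j(M_j+b-M_jz).
$$
Averaging over the Poisson variable $X_{j,l}$ and multiplying by the Laplace
transform of $\ts_{j,l}(\lambda)$, we obtain
$$
\E\big[z^{N_{j,l}}e^{-b\hat\sigma_{j,l}}\big]
=e^{-\lambda\psi_j(M_j+b-M_jz)}
=\sum_{n=0}^\infty\frac{(M_jz)^n}{n!}\int e^{-bt}\,t^ne^{-tM_j}\eta_j(dt|\lambda).
$$
Comparing coefficients of $z^{n_j}$ finishes the proof.\qed

\end{document}
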